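\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\ind}{ind}
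\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[The analytic surgery group of a proper action]{A geometric model for the analytic surgery group of a proper action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Goffeng described the analytic surgery group of a free action by cycles of Baum--Douglas type. We extend their model and its six-term exact sequence to all proper actions of countable groups, with coefficients in a $C^*$-algebra. The cycles are spin$^c$ orbifolds with boundary, and one relation is added to bordism and vector bundle modification. The resulting sequence is naturally isomorphic to the analytic surgery sequence, for Banach algebra completions as well as $C^*$-completions. In particular, the obstruction groups to the Baum--Connes and Bost conjectures with coefficients are groups of geometric cycles.
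\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Baum, Higson and Schick \cite{BHS2} summarize the Baum--Connes conjecture for a discrete group $G$ as the assertion
\begin{quote}
``that every class in the $K$-theory of the reduced group $C^*$-algebra $C^*_r(G)$ arises as the index of an elliptic operator on a $G$-compact proper $G$-manifold, and that in addition the only relations among these indexes arise from geometric relations''.
\end{quote}
The failure of this assertion is measured by the analytic surgery group of Higson and Roe \cite{HR,HRSur}, formed for the universal proper action. The aim of this paper is to describe that group geometrically, for every countable group and with coefficients.

We first review what is known. Let $\Gamma$ be a countable group, $X$ a proper $\Gamma$-CW complex, $A$ a $\Gamma$-$C^*$-algebra and $B$ a completion of $A\rtimes_{alg}\Gamma$. The analytic surgery sequence has the form
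\begin{equation}\label{anseq}
\cdots\to K^\Gamma_*(X;A)\xrightarrow{\mu}K_*(B)\to \cS^{an}_*(X,\Gamma;B)\to K^\Gamma_{*-1}(X;A)\to\cdots .
\end{equation}
Here $K^\Gamma_*(X;A)$ is the limit of $KK^\Gamma_*(C_0(X'),A)$ over the $\Gamma$-finite subcomplexes $X'\subseteq X$. For cocompact $X$ and $B=C^*_r(\Gamma)$, the third term is the group $K_*(D^*(X)^\Gamma)$ of Higson and Roe. Versions with coefficients appear in \cite{BR,GWY,Nis}.

Deeley and Goffeng \cite{DG1} attached a group $\cS^{geo}_*(Y;\cL)$ of geometric cycles to any bundle $\cL\to Y$ of finitely generated projective modules over a Banach algebra $B$. Their main result, \cite[Theorem 3.8]{DG1}, places it in a six-term exact sequence with the assembly map $K_*^{geo}(Y)\to K_*^{geo}(pt;B)$. In \cite{DG3} they used higher Atiyah--Patodi--Singer theory to identify this sequence with \eqref{anseq} when the action is \emph{free}, $Y=X/\Gamma$, $A=\C$, and $B$ is the reduced or the full group $C^*$-algebra. This reaches the Baum--Connes map only for torsion-free groups. Indeed, if $\Gamma$ has torsion, Atiyah's $L^2$-index theorem shows that $K_0(B\Gamma)\to K_0(C^*_r(\Gamma))$ is never onto. For proper actions, the first term of \eqref{anseq} with $A=\C$ has a geometric model \cite{BHS2}. We know of no earlier model for the third.

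The quotient of a proper $\Gamma$-manifold is an orbifold, so one is led to use orbifolds as cycles. Doing only this gives the wrong groups (Remark \ref{needed}). The index on an orbifold involves taking invariants under the isotropy groups, which bordism and vector bundle modification cannot do. We therefore allow maps that kill isotropy, and we add the relation
\begin{equation}\label{newrel}
(W,\xi,f)\sim(W\times\BB G,\ \xi\cdot\rho,\ f\circ\mathrm{pr}_W).
\end{equation}
Here $G$ is a finite group, $\BB G=[pt/G]$, and $\rho$ is a virtual representation with $\dim\rho^G=1$.

In the two main results, $A$ is a separable unital $\Gamma$-$C^*$-algebra. The geometric groups are introduced in Definition \ref{groups}.

\begin{thmA}
Let $X$ be any $\Gamma$-space, $B$ a unital Banach algebra, and $\cL\to X$ an equivariant bundle of $A$-$B$-bimodules which are finitely generated and projective over $B$. There is an exact sequence
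\begin{equation}\label{geoseq}
\begin{CD}
K_0^{orb}(X,\Gamma;A) @>\mu_\cL>> K_0^{orb}(pt;B) @>r>> \cS_0^{orb}(X,\Gamma;\cL)\\
@A\delta AA @. @VV\delta V\\
\cS_1^{orb}(X,\Gamma;\cL) @<r<< K_1^{orb}(pt;B) @<\mu_\cL<< K_1^{orb}(X,\Gamma;A).
\end{CD}
\end{equation}
Moreover, $K_*^{orb}(pt;B)\cong K_*(B)$, and $K_*^{orb}(X,\Gamma;A)\cong K^\Gamma_*(X;A)$ if $X$ is a proper $\Gamma$-CW complex. For $\Gamma=1$ and $A=\C$, the sequence is isomorphic to that of \cite[Theorem 3.8]{DG1}.
\end{thmA}

\begin{thmB}
Let $X$ be a proper $\Gamma$-CW complex, and let $B$ be one of the following:
\begin{enumerate}
\item[(a)] a $C^*$-completion of $A\rtimes_{alg}\Gamma$ whose norm dominates the reduced norm;
\item[(b)] an unconditional completion $\mathcal{A}(\Gamma,A)$ in the sense of \cite{Laf};
\item[(c)] any Banach algebra completion of $\C[\Gamma]$, with $A=\C$.
\end{enumerate}
For the Mishchenko bundle $\cL=X\times B$, the sequences \eqref{geoseq} and \eqref{anseq} are isomorphic, naturally in $X$. The map $\mu_\cL$ corresponds to the Baum--Connes assembly map in case (a), and to Lafforgue's assembly map in case (b).
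\end{thmB}

In all three cases we define \eqref{anseq} by completing Yu's localization algebra in the given norm. Theorem B shows that the Baum--Connes conjecture with coefficients in $A$ holds for $\Gamma$ exactly when $\cS^{orb}_*(\underline{E}\Gamma,\Gamma;\cL)$ vanishes for $B=A\rtimes_r\Gamma$. The same is true of the Bost conjecture and $B=\ell^1(\Gamma,A)$. The counterexample to Baum--Connes surjectivity announced in \cite{OAI}, which we do not use, would give a nonzero such group already for $A=\C$. Case (b) also answers the question raised in \cite[Remark 1.4]{DG1} of whether geometric assembly agrees with Lafforgue's. It was answered in \cite[Proposition 1.5]{DG1} under a hypothesis on $K_*(\mathcal{A}(\Gamma))$.

Our isomorphism uses no boundary value problems. For free actions, we do not compare it with the formula of \cite{DG3}.

\subsection*{The content of the paper}
Section \ref{prelim} sets up relative $K$-theory and Dirac classes on orbifolds. The main outside input is Pardon's work \cite{P1,P2}. Section \ref{cycles} defines the cycles.

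Exactness is proved in Section \ref{exact}. An orbifold need not have a stable normal bundle, so the normal bordism of \cite{Jak,Rav,DG1} must be replaced. We also show that imposing \eqref{newrel} is a localization, and hence preserves exactness.

Section \ref{outer} identifies the two other terms of \eqref{geoseq}. The key step is to remove isotropy from a cycle, which we do with a locally finite acyclic group. Section \ref{analytic} proves Theorem B. The secondary invariant of a cycle is obtained there by pairing the Dirac class of its interior with a $K$-theory class whose coefficients lie in the analytic surgery algebra.

\section{Preliminaries}\label{prelim}

Throughout, $\Gamma$, $A$, $B$, $X$ and $\cL$ are as in Theorem A. Thus $\cL$ is a locally trivial bundle of finitely generated projective right $B$-modules, with a $B$-linear $\Gamma$-action and a continuous, equivariant, fibrewise unital homomorphism $X\times A\to\End_B\cL$. We write $\otimes$ for the minimal and $\ptp$ for the projective tensor product. Signs which depend only on the parity of a degree are suppressed.

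\subsection{Orbifolds}
Orbifolds need not be effective, and corners are straightened without comment. A map is \emph{representable} if it is injective on isotropy groups. A Hermitian vector bundle is \emph{full} if each fibre contains every irreducible representation of its isotropy group. We use two theorems of Pardon.
\begin{enumerate}
\item[(P1)] Every compact orbispace carries a full vector bundle \cite[Theorem 1.1]{P1}.
\item[(P2)] Every finite orbi-CW complex is homotopy equivalent to a compact orbifold with boundary \cite{P2}.
\end{enumerate}
Let $R$ be full. Averaging in charts and using a partition of unity, one sees that every vector bundle is a summand of some $R^n$. Likewise, every bundle of finitely generated projective $B$-modules is a summand of some $(R\otimes B)^n$. The frame bundle of $R$ presents a compact orbifold as $[P/U(n)]$ with $P$ a manifold.

A \emph{map} $f:Q\to[X/\Gamma]$ from an orbifold consists of a principal $\Gamma$-covering $\tilde Q\to Q$ and a continuous equivariant map $\tilde Q\to X$, also denoted by $f$. We do not require $\tilde Q$ to be a manifold. The bundles $\tilde Q\times A$ and $f^*\cL$ descend to bundles on $Q$, which we denote by $f^*A$ and $f^*\cL$.

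\subsection{Relative $K$-theory}\label{relK}
Let $W$ be a compact orbifold, $Q\subseteq W$ a compact suborbifold, $f:Q\to[X/\Gamma]$ a map and $R$ a full bundle on $W$. Consider the Banach algebras of continuous sections
\begin{gather*}
B_R(W)=C(W;\End R\otimes B),\qquad A_R(Q)=C(Q;\End R\otimes f^*A),\\
E_R(Q)=C\big(Q;\End_B(R\otimes(B\oplus f^*\cL))\big).
\end{gather*}
Let $\cC_R(W,Q)$ be the algebra of triples
\[
(b,\gamma,a)\in B_R(W)\oplus C([0,1],E_R(Q))\oplus A_R(Q)
\]
such that $\gamma(0)=b|_Q\oplus0$ and $\gamma(1)=0\oplus a$. We denote the $K$-theory of $B_R(W)$, $A_R(Q)$ and $\cC_R(W,Q)$ by $K^*(W;B)$, $K^*(Q;A)$ and $K^*(W,Q;\cL)$.

Since $B_R(Q)$ is a full corner of $E_R(Q)$, there is a long exact sequence
\begin{equation}\label{relseq}
K^1(Q;B)\to K^0(W,Q;\cL)\to K^0(W;B)\oplus K^0(Q;A)\to K^0(Q;B).
\end{equation}
We write the middle map as $\xi\mapsto(\xi_B,\xi_A)$. The last map sends $(y,x)$ to $y|_Q-x\otimes_Af^*\cL$. In particular, $K^0(Q,Q;\cL)=K^0(Q;A)$.

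Let $\pi:(W',Q')\to(W,Q)$ be smooth, give $Q'$ the map $f\pi$, and let $F$ be a vector bundle on $W'$. Put
\begin{equation}\label{Rprime}
R'=(\pi^*R\otimes F)\oplus R''\qquad\text{with $R''$ full}.
\end{equation}
The formula $s\mapsto(\pi^*s\otimes1)\oplus0$ defines a homomorphism $\pi^F$ on each of the algebras above. We write its effect on $K$-theory as $\xi\mapsto\pi^*\xi\cdot F$. This is additive in $F$. For $\pi=\mathrm{id}$ and $F=\C$ it is an isomorphism, by Morita invariance and the five lemma. These isomorphisms identify the groups obtained from different $R$.

If $(W,Q)$ is cut in two along a hypersurface, then $\cC_R(W,Q)$ is the fibre product, along surjections, of the algebras of the two pieces. By Mayer--Vietoris, classes on the pieces which agree on the hypersurface can be glued.

\begin{remark}\label{quintuples}
Take $\Gamma=1$, $A=\C$, $W$ a manifold and $R=\C$. Milnor's description of the projective modules over the unitization of $\cC_R(W,Q)$ gives quintuples $(\cE,B^n,E,\C^n,\alpha)$ with $\alpha:\cE|_Q\oplus f^*\cL^n\cong B^n\oplus(E\otimes f^*\cL)$. So we recover the relative group of \cite[Section 1.3]{DG1}; compare \cite[Proposition 1.11]{DG1}.
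\end{remark}

\subsection{Kasparov theory and Banach algebras}
Call a functor $\sF$ from $C^*$-algebras to Banach algebras \emph{admissible} if it has the following properties.
\begin{enumerate}
\item It extends to a linear functor on completely bounded maps, and this extension satisfies $\|\sF(\phi)\|\le\|\phi\|_{cb}$.
\item The resulting maps $D'\ptp\sF(D)\to\sF(D'\otimes D)$ are multiplicative.
\item The functor $K_*\sF$ inverts the corner embeddings $D\to D\otimes\cK$.
\end{enumerate}

\begin{lemma}\label{KKacts}
Let $\sF$ be admissible. For separable $D$ and $D'$, the group $KK_n(D,D')$ acts as maps $K_*\sF(D)\to K_{*+n}\sF(D')$, compatibly with products. The class of a semisplit extension acts as its boundary map. The action commutes with natural transformations, and with the boundary maps of extensions of admissible functors.
\end{lemma}

\begin{proof}
If $s$ is a completely positive section of $q:D\to D/I$, then $s$ and $1-sq:D\to I$ are completely bounded. Hence $\sF$ takes semisplit extensions to extensions, and $K_*\sF$ is split exact and stable. By Higson's theorems, such a functor is homotopy invariant \cite[Theorem 3.2.2]{H2} and factors through $KK$ \cite{H1}. Every even class is a composite of homomorphisms and inverses of $KK$-invertible homomorphisms, so it commutes with natural transformations.

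An odd class acts as the corresponding element of $KK(C_0(\R)\otimes D,D')$, preceded by the boundary isomorphism of the cone extension. For the class of an extension, this is the usual mapping cone description of the boundary map. The maps in (2) intertwine the boundary maps of the cone and Toeplitz extensions, so the periodicities of $KK$ and of $K_*\sF$ agree. Finally, the two boundary maps in a $3\times3$ diagram of extensions commute up to sign.
\end{proof}

For a general Banach algebra $B$, and in case (c) of Theorem B, put $B(D)=D\ptp B$. In case (a) put $B(D)=D\otimes B$, and in case (b) put $B(D)=\mathcal{A}(\Gamma,D\otimes A)$. These functors are admissible. Properties (1) and (2) are immediate. Property (3) holds because $B(D\otimes\cK)$ is the closure of the increasing union of the algebras $B(M_n(D))\cong M_n(B(D))$.

In cases (a)--(c), $B(D)$ is a completion of $(D\otimes A)\rtimes_{alg}\Gamma$, and for each finite set $S\subseteq\Gamma$,
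\begin{equation}\label{finitenorm}
\Big\|\sum_{g\in S}T_gg\Big\|_{B(D)}\quad\text{is equivalent to}\quad\max_{g\in S}\|T_g\|.
\end{equation}
In case (a) this follows from the complete boundedness of the coefficient maps $B\to A$. In case (c), the finite-dimensional subspace $\C[S]$ is complemented in $B$.

\subsection{Dirac classes}
For an open subset $U$ of a compact orbifold with a full bundle $R$, put $D(U)=C_0(U;\End R)$. This is a separable type I $C^*$-algebra. It is independent of $R$ up to canonical Morita equivalence, and the maps $\pi^F$ are defined for it as before.

For compact $W$ there are homomorphisms
\[
C^\infty(W;\End R)\ptp B\to D(W)\ptp B\to B(D(W))\to B_R(W).
\]
By nuclearity, the first algebra consists of the smooth sections of $\End R\otimes B$. It is dense in the other three. It is inverse closed in the last, hence in all of them. The density theorem \cite[Appendix]{Bost} gives
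\begin{equation}\label{density}
K^*(W;B)=K_*(D(W)\ptp B)=K_*B(D(W)).
\end{equation}

If $U$ is spin$^c$ and has no boundary, the Dirac operator twisted by $R$ defines a class $[U]\in KK_{\dim U}(D(U),\C)$. For a spin$^c$ vector bundle $V$ of positive even rank, let $\pi:U^V\to U$ be the sphere bundle of $V\oplus\R$. Let $\beta_V$ be the Thom class of $V\subseteq U^V$. We use three standard properties.
\begin{enumerate}
\item[(D1)] If $U$ has a boundary, then $[\partial U]$ is the product of $[U^\circ]$ with the class of the extension $0\to D(U^\circ)\to D(U)\to D(\partial U)\to0$. In particular, $[\partial U]$ pulls back to zero on $D(U)$.
\item[(D2)] The product of $\pi^{\beta_V}\in KK(D(U),D(U^V))$ with $[U^V]$ is $[U]$.
\item[(D3)] For $\pi:U\times\BB G\to U$ and a virtual representation $\rho$, the product of $\pi^\rho$ with $[U\times\BB G]$ is $\dim\rho^G\cdot[U]$.
\end{enumerate}
The proofs of the first two for manifolds, in \cite[Chapter 11]{HR} and \cite[Section 3]{BHS1}, apply to orbifolds unchanged. The first is a computation in a collar. The second splits the operator into a horizontal part and a vertical part whose equivariant index is the trivial representation. Property (D3) holds because sections over $U\times\BB G$ are $G$-invariant sections over $U$.

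\section{Geometric cycles}\label{cycles}

\begin{define}
A \emph{surgery cycle} is a triple $c=(W,\xi,f)$, where $W$ is a compact spin$^c$ orbifold with boundary, $f:\partial W\to[X/\Gamma]$ is a map, and $\xi\in K^0(W,\partial W;\cL)$.

A \emph{bordism} is a quadruple $(Z,Q,\xi,f)$, where $Z$ is a compact spin$^c$ orbifold, $Q\subseteq\partial Z$ is a compact suborbifold of codimension zero, $f:Q\to[X/\Gamma]$ is a map, and $\xi\in K^0(Z,Q;\cL)$. Its boundary is the surgery cycle obtained by restricting to $\partial Z\setminus Q^\circ$.
\end{define}

We also use two kinds of \emph{closed cycles}, on closed spin$^c$ orbifolds $M$. The first are triples $(M,x,f)$ with $f:M\to[X/\Gamma]$ and $x\in K^0(M;A)$. The second are pairs $(M,y)$ with $y\in K^0(M;B)$. A bordism of closed cycles consists of the same data on a compact orbifold with boundary.

By the gluing property in Subsection \ref{relK}, the bordism classes of each kind of cycle form an abelian group under disjoint union. It is graded by the parity of the dimension. The \emph{modification} of $c=(W,\xi,f)$ by a spin$^c$ bundle $V\to W$ of positive even rank is
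\[
c^V=(W^V,\pi^*\xi\cdot\beta_V,f\pi).
\]
For a closed spin$^c$ orbifold $Y$ and $y\in K^0(Y)$, we put $c\times(Y,y)=(W\times Y,\xi\cdot y,f\circ\mathrm{pr}_W)$. The same formulas apply to closed cycles.

\begin{define}\label{groups}
The groups $\cS_*^{orb}(X,\Gamma;\cL)$, $K_*^{orb}(X,\Gamma;A)$ and $K_*^{orb}(pt;B)$ are the quotients of the three bordism groups by the following relations.
\begin{enumerate}
\item \textbf{Vector bundle modification:} $c=c^V$.
\item \textbf{Isotropy modification:} $c=c\times(\BB G,\rho)$ for every finite group $G$ and every virtual representation $\rho$ with $\dim\rho^G=1$.
\end{enumerate}
We write $c\approx c'$ if $c$ and $c'$ agree modulo bordism and (1) alone.
\end{define}

The product respects each relation in each variable. So all three groups are modules over the ring $K_0^{orb}(pt;\C)$.

\begin{remark}\label{needed}
Relation (2) cannot be omitted. The orbifold integral $\int_M\mathrm{Td}(M)\,\mathrm{ch}(y)$ is invariant under $\approx$. It is an integer on manifolds and equals $1/|G|$ on $(\BB G,1)$. Without (2), the group $K_0^{orb}(pt;\C)$ would not even be finitely generated.
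\end{remark}

\begin{lemma}\label{moves}
\begin{enumerate}
\item For all three kinds of cycles, $(W,\xi+\xi',f)\approx(W,\xi,f)+(W,\xi',f)$.
\item Let $i:M\to N$ be an embedding of closed spin$^c$ orbifolds of positive even codimension. For both kinds of closed cycles, $(M,x,fi)\approx(N,i_!x,f)$.
\item For all three kinds of cycles, $c^{V\oplus V'}$ is bordant to $(c^V)^{\pi^*V'}$.
\item Let $G$ be a compact Lie group, $P\to M$ a principal $G$-bundle, $Y$ a closed even-dimensional spin$^c$ $G$-manifold and $y\in K^0_G(Y)$. For both kinds of closed cycles,
\[
(P\times_GY,\ \pi^*x\cdot y,\ f\pi)\approx(M,\ x\cdot\ind_G(y),\ f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
These are the usual constructions; compare \cite{Jak,BOSW} and \cite[Lemma 3.5]{DG1}.

(1) Let $Y$ be a three-ball with two smaller balls removed. Let $\beta_1,\beta_2\in K^0(Y)$ be the pullbacks of the Bott class under the radial projections from their centres. Then $(W\times Y,\xi\beta_1+\xi'\beta_2)$ is a bordism between the modifications of the two sides by $\R^2$.

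(2) Let $\nu$ be the normal bundle. Remove from $N\times[0,1]$ a tubular neighbourhood of $M\times\{\frac12\}$. This creates a boundary component $M^\nu$. Push $x$ forward along what remains of $M\times[\frac12,1]$. The resulting class restricts to $i_!x$ on $N\times\{1\}$, to $0$ on $N\times\{0\}$, and to $\pi^*x\cdot\beta_\nu$ on $M^\nu$. The map on $M^\nu$ is homotopic to $fi\pi$, and $(N,0,f)\approx0$ by (1).

(3) Let the ranks be $2a$ and $2b$. Apply the construction in (2) to a pole of $S^{2a}\times S^{2b}$, and cap off the end carrying the zero class with $S^{2a}\times D^{2b+1}$. This bordism is equivariant under $Spin^c(2a)\times Spin^c(2b)$. Form the associated bundle over $W$.

(4) Embed $Y$ in a unitary representation $V_0$. By the equivariant index theorem \cite{AS}, $y$ pushes forward to $\ind_G(y)\cdot\beta_{V_0}$. Apply (2) to $P\times_GY\subseteq M^V$, where $V=P\times_GV_0$.
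\end{proof}

The next lemma is our way of defining maps on the geometric groups.

\begin{lemma}\label{principle}
Let $h_*$ be a functor on separable $C^*$-algebras on which $KK_*$ acts. Suppose that we are given homomorphisms
\[
\kappa:K^0(W,Q;\cL)\to h_i(D(W\setminus Q))\quad\text{such that}\quad\kappa(\pi^*\xi\cdot F)=\pi^F_*\kappa(\xi).
\]
Then $(W,\xi,f)\mapsto[W^\circ]_*\kappa(\xi)$ defines a homomorphism $\cS_*^{orb}(X,\Gamma;\cL)\to h_{*+i}(\C)$. The same holds for closed cycles, with $\kappa$ taking values in $h_i(D(W))$.
\end{lemma}

\begin{proof}
The two modifications are handled by (D2) and (D3). Suppose that the cycle bounds $(Z,Q,\tilde\xi,\tilde f)$. Then $W^\circ$ is the boundary of $Z\setminus Q$, and $\kappa(\xi)$ is the restriction of $\kappa(\tilde\xi)$. Apply (D1).
\end{proof}

\section{Relation with the assembly map}\label{exact}

The maps in \eqref{geoseq} are defined on cycles by
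\begin{gather*}
\mu_\cL(M,x,f)=(M,x\otimes_Af^*\cL),\qquad r(M,y)=(M,y,\emptyset),\\
\delta(W,\xi,f)=(\partial W,\xi_A,f).
\end{gather*}
They respect bordism and commute with both modifications.

\subsection{Stable bordism}
Call a cycle $c$ of any of the three kinds \emph{stably null} if $c^V$ is null-bordant for some $V$. Following an idea of \cite{BHS2}, we complement tangent bundles inside a bundle on an auxiliary space, since trivial bundles are too small.

\begin{lemma}\label{extend}
Let $c$ be a stably null cycle on $W$. Suppose that $W$ is a codimension zero suborbifold of $\partial Z$, where $Z$ is a compact spin$^c$ orbifold. Then there is a spin$^c$ bundle $V_Z\to Z$ of positive even rank such that the modification of $c$ by $V_Z|_W$ is null-bordant.
\end{lemma}

\begin{proof}
Let $Z'$ be the orbifold underlying a null-bordism of $c^V$, and let $\mathbb{D}$ be the disc bundle of $V\oplus\R$. Glue $\mathbb{D}$ to $Z$ along its zero section and to $Z'$ along its sphere bundle. This gives a compact orbispace
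\[
Y=Z\cup_W\mathbb{D}\cup_{W^V}Z'.
\]
Let $T$ and $T'$ be the tangent bundles of $Z$ and $Z'$, with a trivial line added where the rank is odd. We have $T'|_{W^V}\cong\pi^*(T|_W\oplus V)$ as spin$^c$ bundles. Thus $T'$ extends over $\mathbb{D}\cup Z'$, with $T'|_W=T|_W\oplus V$.

By (P1), there is a complex bundle $U$ of positive rank on $Y$ with
\[
U|_Z\cong T\oplus\nu,\qquad U|_{\mathbb{D}\cup Z'}\cong T'\oplus\nu'.
\]
The bundles $\nu$ and $\nu'$ have even rank and inherit spin$^c$ structures. Put $V_Z=\nu\oplus U$ on $Z$ and $V'=\nu'\oplus U$ on $\mathbb{D}\cup Z'$. Over $W$,
\[
V_Z\cong\nu\oplus T\oplus V\oplus\nu'\cong V\oplus V'.
\]
Also $V'|_{W^V}\cong\pi^*(V'|_W)$, because $V'$ is defined on $\mathbb{D}$. By Lemma \ref{moves}(3), the modification of $c$ by $V_Z|_W$ is bordant to the modification of $c^V$ by $V'|_{W^V}$. The latter bounds the modification of the given null-bordism by $V'|_{Z'}$.
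\end{proof}

\begin{cor}\label{null}
A cycle $c$ satisfies $c\approx0$ if and only if it is stably null.
\end{cor}

\begin{proof}
Applying Lemma \ref{extend} to a bordism, and then modifying that bordism by $V_Z$, shows that stable nullity is a bordism invariant. So the stably null classes form a subgroup of the bordism group. This subgroup contains $c-c^V$, since $c^{V\oplus\C}-(c^V)^\C$ bounds by Lemma \ref{moves}(3). Hence $c\approx0$ implies that $c$ is stably null. The converse is clear.
\end{proof}

\subsection{Isotropy modification as a localization}
Let $\chi$ be a faithful character of $\Z/n$. Put
\[
\tau_n=\prod_{p\mid n,\ p\text{ prime}}(1-\chi^{n/p}),\qquad\theta_n=(\BB(\Z/n),\tau_n).
\]
The character of $\tau_n$ is supported on the generators of $\Z/n$. A nonempty sum of reciprocals of distinct primes is never an integer, so the trivial representation has multiplicity one in $\tau_n$. Thus multiplication by $\theta_n$ is an isotropy modification.

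\begin{lemma}\label{localize}
A cycle $c$ is zero in the corresponding group of Definition \ref{groups} if and only if $c\times\theta_n\approx0$ for some $n$.
\end{lemma}

\begin{proof}
Let $\dim\rho^G=1$, and let $n$ be a multiple of $|G|$. We claim that $(\BB G,\rho)\times\theta_n\approx\theta_n$.

Embed $G'=G\times\Z/n$ by left translation in the symmetric group $\Sigma$ of the set $G'$. All elements of order $n$ in $G'$ have the same cycle type, so they lie in one conjugacy class of $\Sigma$. The characters of
\[
\Ind_{G'}^\Sigma(\rho\boxtimes\tau_n)\qquad\text{and}\qquad\Ind_{\Z/n}^\Sigma\tau_n
\]
are both supported on this class. By Frobenius reciprocity, each contains the trivial representation once. Hence they are equal. Lemma \ref{moves}(4), applied over $\BB\Sigma$ with fibres $\Sigma/G'$ and $\Sigma/(\Z/n)$, proves the claim.

If $c$ represents zero, then $c\approx\sum_i(c_i-c_i\times(\BB G_i,\rho_i))$ for finitely many isotropy modifications. By the claim, $c\times\theta_n\approx0$ for any common multiple $n$ of the $|G_i|$. The converse is clear.
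\end{proof}

\subsection{Six-term exact sequence}

\begin{theorem}\label{sixterm}
The sequence \eqref{geoseq} is exact.
\end{theorem}

\begin{proof}
We impose the relations one at a time.

\emph{Bordism.} Clearly $\delta r=0$, and $\mu_\cL\delta(W,\xi,f)$ bounds $(W,\xi_B)$. The cycle $r\mu_\cL(M,x,f)$ bounds $(M\times[0,1],M\times\{0\})$, equipped with a class provided by \eqref{relseq}. So the bordism groups form a complex.

Suppose that $\mu_\cL(M,x,f)$ bounds $(W,y)$. By \eqref{relseq}, the pair $(y,x)$ lifts to a class $\xi$, and $\delta(W,\xi,f)=(M,x,f)$.

Suppose that $r(M,y)$ bounds $(Z,Q,\xi,f)$. Then $\partial Z=M\sqcup Q$, and $(Z,\xi_B)$ is a bordism from $(M,y)$ to $-\mu_\cL(Q,\xi_A,f)$.

Suppose that $\delta(W,\xi,f)$ bounds $(Q,x,g)$, and put $M=W\cup_{\partial W}(-Q)$. Since $K^0(Q;A)=K^0(Q,Q;\cL)$, the classes $\xi$ and $x$ glue to a class $\xi'\in K^0(M,Q;\cL)$. Its pullback to $(M\times[0,1],Q\times\{1\})$ gives a bordism from $(W,\xi,f)$ to $r(M,\xi'_B)$. Thus the sequence of bordism groups is exact.

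\emph{Vector bundle modification.} Let $\phi$ be one of the three maps, and suppose that $\phi(c)\approx0$. By Corollary \ref{null}, $\phi(c)$ is stably null. It follows that $\phi(c^V)$ is null-bordant for some $V$. For $\mu_\cL$ and $r$ this is immediate, as $c$ and $\phi(c)$ live on the same orbifold. For $\delta$ it is Lemma \ref{extend}, applied to $\partial W\subseteq W$. By the first step, $c^V$ is bordant to a cycle in the image of the preceding map, and $c\approx c^V$.

\emph{Isotropy modification.} Suppose that $\phi(c)$ is zero in \eqref{geoseq}. By Lemma \ref{localize}, $\phi(c\times\theta_n)\approx0$ for some $n$. By the second step, the class of $c\times\theta_n$ is in the image of the preceding map. This is also the class of $c$.
\end{proof}

\section{Geometric $K$-homology with orbifold cycles}\label{outer}

\subsection{Removing isotropy}
In this subsection, cycles are closed cycles of either kind. For the second kind, the maps $f$ are to be ignored.

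\begin{lemma}\label{push}
Let $g:M\to N$ be a smooth representable map of closed spin$^c$ orbifolds whose dimensions have the same parity. For every cycle $(M,x,fg)$, there is an $x'$ with $(M,x,fg)\approx(N,x',f)$.
\end{lemma}

\begin{proof}
Write $N=[P/G]$ with $P$ a manifold and $G$ a compact Lie group. As $g$ is representable, $g^*P$ is a closed $G$-manifold. It embeds in a unitary representation $V_0$. So $g$ lifts to an embedding $i:M\to V\subseteq N^V$, where $V=P\times_GV_0$.

By equivariant Bott periodicity, every class on $N^V$ has the form $\pi^*x''+\pi^*x'\cdot\beta_V$. For coefficients in $A$, this is periodicity for the $G$-$C^*$-algebra of sections of $f^*A$ over $P$. For coefficients in $B$, apply Lemma \ref{KKacts} and \eqref{density} to the $KK$-equivalence
\[
(\pi^1,\pi^{\beta_V}):D(N)\oplus D(N)\to D(N^V).
\]
Since $i_!x$ vanishes on the section at infinity, $i_!x=\pi^*x'\cdot\beta_V$. Now use Lemma \ref{moves}(2).
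\end{proof}

The next proof is a finite, central version of the argument that binate groups are acyclic, due to Varadarajan and Berrick \cite{Var,Ber}.

\begin{lemma}\label{acyclic}
For every $k$, there is a locally finite acyclic group $\Pi$ containing $\Z/k$ in its centre.
\end{lemma}

\begin{proof}
Put $\Pi_0=\Z/k$. Suppose that $\Pi_i$ is finite and contains $\Z/k$ in its centre. Let it act on the set $\Pi_i\times\Pi_i$ by $g(x,y)=(gx,y)$. Define $\Pi_{i+1}\supseteq\Pi_i$ to be the group of permutations of this set which commute with $\Z/k$. It contains
\[
\phi(g):(x,y)\mapsto(x,gy)\qquad\text{and}\qquad u:(x,y)\mapsto(yx,y).
\]
The subgroup $\phi(\Pi_i)$ commutes with $\Pi_i$, and $u\phi(g)u^{-1}=g\phi(g)$.

Take homology with coefficients in a field. We show by induction on $n$ that $\Pi_i\to\Pi_{i+n}$ is zero on $H_q$ for $1\le q\le n$. Let $a\in H_n(\Pi_{i+n-1})$ come from $\Pi_i$. By the K\"unneth formula and the inductive hypothesis, the diagonal sends $a$ to $a\otimes1+1\otimes a$. Conjugation acts trivially on homology, so $\phi_*a=a+\phi_*a$ in $H_n(\Pi_{i+n})$. Hence $a$ maps to zero.

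Thus $\Pi=\bigcup\Pi_i$ is acyclic over every field, and therefore over $\Z$.
\end{proof}

Let $\ell$ be a Hermitian line bundle on a spin$^c$ manifold $Y$. Let $\zeta\in S^1$ act on the circle bundle $S(\ell)$ as multiplication by $\zeta^k$, and put $Y_\ell=[S(\ell)/S^1]$. This orbifold inherits a spin$^c$ structure from $Y$. The characters $\zeta^j$ define line bundles $\cO(j)$ on it. The tautological bundle on $\C P^d$ gives the weighted projective space $\PP=[S^{2d+1}/S^1]$ with all weights equal to $k$.

\begin{lemma}\label{gerbe}
In $K_0^{orb}(pt;\C)$, the class of $(\PP,\cO(j))$ is an integer multiple of the class of a point.
\end{lemma}

\begin{proof}
The central extension in Lemma \ref{acyclic} gives a fibration
\[
B\Pi\to B\bar\Pi\to K(\Z/k,2),\qquad\bar\Pi=\Pi/(\Z/k).
\]
Pull it back along the reduction map $\C P^\infty\to K(\Z/k,2)$, and call the total space $\mathcal{Y}$. The fibre is acyclic, so $\mathcal{Y}\to\C P^\infty$ is an isomorphism on homology, and hence on spin$^c$ bordism. Therefore $\C P^d$ with its tautological bundle is bordant to a pair $(Y,\ell)$ whose classifying map lifts to $\mathcal{Y}$. Applying the construction above to this bordism, we see that $(\PP,\cO(j))$ is bordant to $(Y_\ell,\cO(j))$. We treat each component of $Y$ separately.

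Since $\bar\Pi$ is locally finite, the image of $\pi_1(Y)$ in $\bar\Pi$ is finite. So the map to $B\bar\Pi$ is null-homotopic on a finite cover $Y'$ of $Y$. There $c_1(\ell)$ vanishes modulo $k$, so $\ell\cong\ell_0^{\otimes k}$. The $k$-th power map $S(\ell_0)\to S(\ell)$ exhibits the manifold $Y'$ as a finite cover of $Y_\ell$. Passing to a Galois cover, we get $Y_\ell=[Y''/G]$ with $Y''$ a manifold and $G$ finite.

By Lemma \ref{moves}(4), $(Y_\ell,\cO(j))\approx(\BB G,\rho)$ for some virtual representation $\rho$. Additivity and isotropy modification identify this class with $\dim\rho^G$ times a point.
\end{proof}

\begin{prop}\label{onN}
Let $\tilde N$ be a proper cocompact spin$^c$ $\Gamma$-manifold without boundary, and put $N=[\tilde N/\Gamma]$. Every class in $K^{orb}_{\dim N}(\tilde N,\Gamma;A)$ is represented by a cycle $(N,x,\mathrm{id})$. Every class in $K_0^{orb}(pt;B)$ is represented on a point, and every class in $K_1^{orb}(pt;B)$ on a circle.
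\end{prop}

\begin{proof}
Let $(M,x,f)$ be a cycle. After a homotopy, $f:M\to N$ is smooth. For the second assertion, let $N$ be a point or a circle and let $f$ be constant.

Write $M=[P/U(n)]$. The Dolbeault operator of the flag manifold $U(n)/\mathbb{T}^n$ has equivariant index $1$. By Lemma \ref{moves}(4), we may therefore replace $M$ by $[P/\mathbb{T}^n]$.

Choose $k$ which annihilates all the stabilizers of $\mathbb{T}^n$ on $P$. The character $t_i^k$ is then trivial on each stabilizer. So each orbit has a smooth $t_i^k$-equivariant function $P\to\C$ which does not vanish on it. By compactness, finitely many such functions define an equivariant map $P\to S^{2d+1}$. Taking $i=1,\dots,n$ gives a representable map $M\to\PP^n$. Together with $f$, it gives a representable map $M\to N\times\PP^n$. By Lemma \ref{push}, our class is represented on $N\times\PP^n$, with the projection to $N$ as its map.

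The Gysin sequence gives $K^0(\PP)=\Z[t^{\pm1}]/(1-t^k)^{d+1}$ and $K^1(\PP)=0$, where $t=\cO(1)$. By the universal coefficient theorem, the bundles $\cO(j)$ with $0\le j<k(d+1)$ define a $KK$-equivalence from $\C^{k(d+1)}$ to $D(\PP)$. Consequently, every class on $N\times\PP^n$ is a sum of classes $x'\cdot(\cO(j_1)\boxtimes\dots\boxtimes\cO(j_n))$ with $x'$ pulled back from $N$. For coefficients in $B$, this again uses Lemma \ref{KKacts} and \eqref{density}. Lemma \ref{gerbe} and additivity complete the proof.
\end{proof}

\subsection{The index maps}
By \eqref{density} and Lemma \ref{principle}, the formula $\ind_B(M,y)=[M]_*y$ defines a map $K_*^{orb}(pt;B)\to K_*(B)$.

Now let $X$ be proper and cocompact, and let $f:M\to[X/\Gamma]$ be a map from a compact orbifold. After enlarging $R$, any generator $x$ of $K^0(M;A)$ is given by a projection $p\in A_R(M)$. For a compactly supported section $s$ over $\tilde M$, let $\Tr(s)$ be the sum of its deck translates, \emph{without} letting $\Gamma$ act on $A$. Complete the compactly supported sections of $p(\End R\otimes A)$ over $\tilde M$ in the inner product
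\[
\langle s,s'\rangle=\Tr(s^*s')\in D(M)\otimes A.
\]
With the diagonal $\Gamma$-action, this is an equivariant Hilbert module $\cE_x$. The algebra $C_0(X)$ acts on it through $f$, by compact operators. We obtain a class
\[
[\cE_x]\in KK^\Gamma(C_0(X),D(M)\otimes A),
\]
which is additive in $x$ and compatible with the maps $\pi^F$. By Lemma \ref{principle},
\[
\ind_X(M,x,f)=[M]_*[\cE_x]\in KK^\Gamma_*(C_0(X),A)
\]
is well defined on $K_*^{orb}(X,\Gamma;A)$. It is the class of the Dirac operator of $\tilde M$ twisted by $x$. For a general proper $\Gamma$-CW complex, we pass to the limit over $\Gamma$-finite subcomplexes.

\begin{theorem}\label{indiso}
The map $\ind_B$ is an isomorphism for every unital Banach algebra $B$. The map $\ind_X$ is an isomorphism for every proper $\Gamma$-CW complex $X$.
\end{theorem}

\begin{proof}
By Proposition \ref{onN}, the map $y\mapsto(pt,y)$ is onto $K_0^{orb}(pt;B)$, and $\ind_B$ is a left inverse to it. In odd degree, write $K^0(S^1;B)=K_0(B)\oplus K_0(C_0(\R,B))$. Cycles from the first summand bound a disc. On the second summand, $[S^1]_*$ is an isomorphism onto $K_1(B)$, since $[\R]$ is a $KK$-equivalence.

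Next let $X=\tilde N$ be as in Proposition \ref{onN}. The composite
\[
K^0(N;A)\to K^{orb}_{\dim N}(\tilde N,\Gamma;A)\to KK^\Gamma_{\dim N}(C_0(\tilde N),A)
\]
twists the Dirac operator by a class in $K^0(N;A)=K_0(C_0(\tilde N,A)\rtimes\Gamma)$. This is Kasparov's Poincar\'e duality isomorphism: combine \cite[Theorem 4.10]{Kas} with the Green--Julg theorem for proper cocompact actions \cite[Section 5]{KS}. The first map is onto, so the second is bijective.

For the general case we use a retraction, as in \cite{BOSW}. Both sides commute with the limit over $\Gamma$-finite subcomplexes, so let $X$ be $\Gamma$-finite. By (P2), $[X/\Gamma]$ is homotopy equivalent to a compact orbifold $Z$. The disc bundle of $TZ$ is almost complex. Its double $N$ is therefore a closed spin$^c$ orbifold which retracts onto $Z$. Multiplying by a circle if necessary, we can prescribe the parity of $\dim N$. The map $N\to[X/\Gamma]$ is representable, so the associated cover $\tilde N$ is a manifold. Thus $X$ is an equivariant homotopy retract of $\tilde N$, and in each degree $\ind_X$ is a retract of an isomorphism.
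\end{proof}

\begin{cor}\label{recover}
Let $\Gamma=1$ and $A=\C$, and let $X$ be locally compact Hausdorff. Regarding manifolds as orbifolds gives an isomorphism from the sequence of \cite[Theorem 3.8]{DG1} to \eqref{geoseq}.
\end{cor}

\begin{proof}
By Remark \ref{quintuples} there is a map of exact sequences. It is bijective on $K_*^{geo}(pt;B)$, by Theorem \ref{indiso} and \cite[Lemma A.2]{DG1}. For CW complexes it is bijective on $K_*^{geo}(X)$, by Theorem \ref{indiso} and \cite{BHS1}. Both geometric $K$-homology groups are invariant under weak equivalences, because the spaces underlying compact orbifolds are triangulable. This gives the case of general $X$. Now apply the five lemma.
\end{proof}

Theorems \ref{sixterm} and \ref{indiso} and Corollary \ref{recover} prove Theorem A.

\section{The isomorphism with the analytic surgery group}\label{analytic}

From now on, $B$ and $\cL=X\times B$ are as in Theorem B. Until the end of the proof of Theorem \ref{compare}, $X$ is a $\Gamma$-finite proper $\Gamma$-CW complex with a proper invariant metric $d$.

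\subsection{Localization algebras}
Choose a countable, relatively compact set $\Lambda\subseteq X$ with $\Gamma\Lambda$ dense. Let $H=\bigoplus_{z\in\Lambda}H_z$, where each $H_z$ is a separable infinite-dimensional Hilbert space, and write $\cK=\cK(H)$. The \emph{propagation} of
\[
T=\sum T_gg\in(D\otimes\cK\otimes A)\rtimes_{alg}\Gamma
\]
is the supremum of $d(z,gz')$ over the nonzero entries $(T_g)_{zz'}$. These $T$ are exactly the invariant, locally compact operators of finite propagation on the standard module $\cH=\ell^2\Gamma\otimes H\otimes D\otimes A$. Here $\delta_g\otimes H_z$ is located at $gz$, and $T_g$ is the matrix entry of the operator at $(1,g)$.

Consider the finite sums $T(t)=\sum T_g(t)g$ whose coefficients are bounded and uniformly continuous in $t\in[0,\infty)$, and whose propagation tends to zero. Let $\sL(D)$ be their closure in $C_b([0,\infty),B(D\otimes\cK))$. Evaluation at zero gives an extension
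\begin{equation}\label{locext}
0\to\sJ(D)\to\sL(D)\xrightarrow{\ev}B(D\otimes\cK)\to0 .
\end{equation}
For the reduced completion, $\sL(\C)$ is Yu's localization algebra \cite{Yu,GWY}.

The functors $\sL$ and $\sJ$ are admissible. Properties (1) and (2) hold because completely bounded maps of $D$ do not increase propagation. For (3), identify $\ell^2\otimes H_z$ with $H_z$. The corner embedding then becomes conjugation by an isometry of $H$ which preserves each $H_z$. Such an isometry is a multiplier, so the conjugation induces the identity on $K$-theory.

We quote the following fact about the reduced completion from \cite[Appendix B]{GWY}; see also \cite{QR} and \cite[Theorem A]{Nis}. Let $C^*\subseteq D^*$ be the algebras generated by the invariant operators of finite propagation on $\cH$ which are locally compact, respectively pseudolocal. Let $C^*_L=\sL(D)$ and $D^*_L$ be their localized versions. Then Paschke duality, evaluation and the boundary map are isomorphisms
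\begin{equation}\label{paschke}
KK^\Gamma_*(C_0(X),D\otimes A)\leftarrow K_{*+1}(D^*/C^*)\leftarrow K_{*+1}(D^*_L/C^*_L)\to K_*\sL(D).
\end{equation}
We call the composite $\loc$. It is natural in $D$. This is clear for unital homomorphisms, and follows in general by adjoining units.

\begin{lemma}\label{loclemma}
The group $K_*\sL(D)$ does not depend on the completion, so $\loc$ is an isomorphism in all cases. Let $\cE$ be a countably generated equivariant Hilbert $D\otimes A$-module on which $C_0(X)$ acts nondegenerately by compact operators. Let $V_t:\cE\to\cH$ be a uniformly continuous path of equivariant adjointable isometries, whose propagation is bounded and tends to zero. Then $\loc[\cE]=[V_tV_t^*]$.
\end{lemma}

\begin{proof}
The algebra $\sL(D)$ contains the contractible ideal $C_0([0,\infty),B(D\otimes\cK))$. The quotient norm is $\limsup_t\|T(t)\|$. Each generator of $\sL(D)$ is eventually supported in the fixed finite set $\{g:d(\Lambda,g\Lambda)\le1\}$. By \eqref{finitenorm}, the quotient algebra is the same for all completions.

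Put $p_t=V_tV_t^*$. On $\cH^\infty=\bigoplus_{n\ge0}\cH\cong\cH$, define
\[
(U_t\eta)_n=(1-p_{t+n})\eta_n+V_{t+n}V_{t+n+1}^*\eta_{n+1}.
\]
The commutator of $U_t$ with a function in $C_0(X)$ has compact blocks whose norms tend to zero. So $U$ lies in $D^*_L$. It is a co-isometry with kernel projection $p_t$, and its boundary class is $[p_t]$.

Let $S$ be the backward shift on $\cE^\infty$. The operators $U_0\oplus1$ and $1\oplus S$ on $\cH^\infty\oplus\cE^\infty$ are conjugate under the pseudolocal symmetry which exchanges $\cE^\infty$ with its image under $\bigoplus V_n$. They therefore define the same Kasparov class. The class of $S$ is $[\cE]$.
\end{proof}

We define
\[
\cS^{an}_*(X,\Gamma;B)=K_{*-1}\sJ(\C),
\]
and we take \eqref{anseq} to be the $K$-theory sequence of \eqref{locext} for $D=\C$. For the reduced completion this is the sequence of Higson and Roe \cite[Section 6]{XY}. Indeed, \eqref{paschke} shows that $D^*_L$ and the kernel of $D^*_L/C^*_L\to D^*/C^*$ have trivial $K$-theory, so that $K_*(D^*)\cong K_{*-1}\sJ(\C)$.

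The usual covering isometries are finite sums over $\Gamma$, so they act in every completion. They make the sequence a homotopy functor of $X$.

\subsection{Localizing the Mishchenko bundle}
Fix a unit vector $e$ in one of the spaces $H_z$. Let $f:Q\to[X/\Gamma]$ be a map from a compact orbifold with a full bundle $R$.

\begin{define}
An \emph{$\varepsilon$-frame} is a smooth, compactly supported section $w$ of $\mathrm{Hom}(R,R\otimes e^\perp)$ over $\tilde Q$ with the following properties.
\begin{enumerate}
\item Its translates $w^g$ satisfy $(w^g)^*w^h=0$ for $g\ne h$, and $\sum_g(w^g)^*w^g=1$.
\item The $H_z$-component of $w(m)$ vanishes unless $d(z,f(m))\le\varepsilon$.
\end{enumerate}
A \emph{frame} is a uniformly continuous path $(w_t)_{t\ge0}$ of $\varepsilon_t$-frames, where $\varepsilon_t\le1$ and $\varepsilon_t\to0$.
\end{define}

\begin{lemma}
Frames exist.
\end{lemma}

\begin{proof}
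Cover $Q$ by finitely many small charts $[U_i/G_i]$ on which $R=U_i\times R_i$. Choose lifts of the charts to $\tilde Q$ which $f$ maps into the $\varepsilon$-balls around points $z_i\in\Lambda$. Let $\bar G_i$ be the image of the resulting homomorphism $G_i\to\Gamma$.

Since $R_i$ contains every irreducible representation of $G_i$, there is a $G_i$-equivariant isometry
\[
j_i:R_i\otimes\C[\bar G_i]\to R_i\otimes H_i,
\]
where $H_i\subseteq H_{z_i}\cap e^\perp$ is finite-dimensional. Take the $H_i$ mutually orthogonal. The map $w_i=j_i(\,\cdot\otimes\delta_1)$ commutes with the kernel of $G_i\to\bar G_i$, so it is a section over the lifted chart. Its translates have orthogonal ranges. If $\sum\varphi_i^2=1$ is a subordinate partition of unity on $Q$, then $\sum_i|\bar G_i|^{-1/2}\varphi_iw_i$ is an $\varepsilon$-frame.

Now choose $\frac1{n+1}$-frames $w_{(n)}$ with values in mutually orthogonal subspaces of $H$. For $0\le s\le1$, put $w_{n+s}=\cos(\frac{\pi s}2)\,w_{(n)}+\sin(\frac{\pi s}2)\,w_{(n+1)}$.
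\end{proof}

Given a frame, put
\[
v_t=\sum_gw_t^g\,g^{-1},\qquad v_t^*=\sum_g(w_t^g)^*g .
\]
These locally finite sums descend to $Q$. They define $B$-linear bundle maps between $R\otimes f^*\cL$ and $R\otimes H_B$, where $H_B$ is the right $B$-module $B(\cK)ee^*$. We have $v_t^*v_t=1$. For $a\in A_R(Q)$,
\[
\Phi(a)(t):=v_t\,a\,v_t^*=\sum_g\Tr\big(w_t\,a\,(w_t^g)^*\big)\,g
\]
has propagation at most $2\varepsilon_t$. So $\Phi$ is a homomorphism $A_R(Q)\to\sL(D(Q))$.

\begin{lemma}\label{primary}
For every closed cycle $(M,x,f)$,
\[
[M]_*\Phi_*x=\loc\ind_X(M,x,f)\quad\text{and}\quad\ev_*[M]_*\Phi_*x=\ind_B\mu_\cL(M,x,f).
\]
\end{lemma}

\begin{proof}
Let $x=[p]$. Define $V_t:\cE_x\to\cH$ by $V_ts=\sum_g\delta_g\otimes\Tr(w_t^gs)$. The frame identities show that $V_t$ is an equivariant isometry of propagation at most $\varepsilon_t$. Its adjoint sends $\delta_g\otimes\eta$ to $p(w_t^g)^*\eta$. Hence $V_tV_t^*=\Phi(p)(t)$, and $\Phi_*x=\loc[\cE_x]$ by Lemma \ref{loclemma}.

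The map $v_0$ identifies $p(R\otimes f^*\cL)$ with the range of $\Phi(p)(0)$. So $\ev_*\Phi_*x=x\otimes_Af^*\cL$ under \eqref{density}. Both $\loc$ and $\ev_*$ are natural in $D$, so they commute with $[M]_*$.
\end{proof}

\subsection{The invariant of a surgery cycle}
Let $(W,Q,f)$ be as in Subsection \ref{relK}. Put
\[
\mathcal{P}(W,Q)=\{(b,T)\in B(D(W)\otimes\cK)\oplus\sL(D(Q)):\ b|_Q=T(0)\}.
\]
Evaluation at zero and restriction to $Q$ give an extension
\begin{equation}\label{keyext}
0\to\sJ(D(W\setminus Q))\to\sL(D(W))\to\mathcal{P}(W,Q)\to0 .
\end{equation}
To see this, note that $D(W)\to D(Q)$ is semisplit, so admissible functors preserve the corresponding extension. This identifies the kernel. Given $(b,T)$, lift $T$ to $T'\in\sL(D(W))$. Then $b-T'(0)$ lies in $B(D(W\setminus Q)\otimes\cK)$, so it lifts to $\sL(D(W\setminus Q))$. This proves surjectivity.

Let $\cC^\infty_R(W,Q)\subseteq\cC_R(W,Q)$ consist of the triples in which $b$ and $a$ are smooth and $\gamma$ is a continuous path of smooth sections. This makes sense because $f^*A$ and $f^*\cL$ are flat. It is a dense, spectrally invariant Fr\'echet subalgebra, so it has the same $K$-theory.

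Choose a frame on $Q$, and put $u=(e,v_1):R\otimes(B\oplus f^*\cL)\to R\otimes H_B$. Since frames take values in $e^\perp$, we have $u^*u=1$. Define a homomorphism $\Psi:\cC_R^\infty(W,Q)\to\mathcal{P}(W,Q)$ by
\[
\Psi(b,\gamma,a)=(b\otimes ee^*,T),\qquad
T(t)=\begin{cases}u\,\gamma(t)\,u^*,&0\le t\le1,\\ \Phi(a)(t),&t\ge1.\end{cases}
\]
Smoothness is used only to regard $b\otimes ee^*$ and $u\gamma(t)u^*$ as elements of $B(D(\,\cdot\,)\otimes\cK)$, as in \eqref{density}. Let $\partial$ be the boundary map of \eqref{keyext}, and set
\[
\kappa=\partial\circ\Psi_*:K^0(W,Q;\cL)\to K_1\sJ(D(W\setminus Q)).
\]

\begin{prop}
The map $\kappa$ does not depend on the frame, and $\kappa(\pi^*\xi\cdot F)=\pi^F_*\kappa(\xi)$. Consequently,
\[
\lambda(W,\xi,f)=[W^\circ]_*\kappa(\xi)
\]
defines a homomorphism $\lambda:\cS^{orb}_*(X,\Gamma;\cL)\to\cS^{an}_*(X,\Gamma;B)$.
\end{prop}

\begin{proof}
Choose isometries $s_0,s_1$ of $H$ which preserve each $H_z$, fix $e$, and map $e^\perp$ to mutually orthogonal subspaces. Replacing $w$ by $s_iw$ conjugates $\Psi$ by a multiplier isometry of $\mathcal{P}(W,Q)$, so it does not change $\Psi_*$. For two frames $w$ and $w'$, the frames $\cos\vartheta\,s_0w+\sin\vartheta\,s_1w'$ give a homotopy between the resulting homomorphisms. This proves independence of the frame.

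For $R'$ as in \eqref{Rprime}, use the frame $(\pi^*w\otimes1_F)\oplus w''$, where $w''$ is any frame for $R''$. Then $\Psi$ commutes with $\pi^F$, and $\pi^F$ is a map between the extensions \eqref{keyext}. This proves the formula. The last assertion follows from Lemma \ref{principle}.
\end{proof}

\begin{theorem}\label{compare}
For every proper $\Gamma$-CW complex $X$, the diagram
\[
\begin{CD}
K_*^{orb}(X,\Gamma;A)@>\mu_\cL>>K_*^{orb}(pt;B)@>r>>\cS_*^{orb}(X,\Gamma;\cL)@>\delta>>K_{*-1}^{orb}(X,\Gamma;A)\\
@VV\ind_XV @VV\ind_BV @VV\lambda V @VV\ind_XV\\
K_*^\Gamma(X;A)@>>>K_*(B)@>>>\cS_*^{an}(X,\Gamma;B)@>>>K^\Gamma_{*-1}(X;A)
\end{CD}
\]
commutes. Its vertical maps are isomorphisms, natural in $X$.
\end{theorem}

\begin{proof}
Let $X$ first be $\Gamma$-finite. The left square commutes by Lemma \ref{primary}.

If $Q=\emptyset$, then \eqref{keyext} is the extension \eqref{locext} for $D=D(W)$, and $\Psi(b)=b\otimes ee^*$. The boundary map of \eqref{locext} commutes with $[W]_*$ by Lemma \ref{KKacts}. So the middle square commutes.

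For the right square, let $Q=\partial W$, and let $\iota:\sJ\to\sL$ be the inclusion. The extension \eqref{keyext} maps to
\[
0\to\sL(D(W^\circ))\to\sL(D(W))\to\sL(D(\partial W))\to0,
\]
whose boundary map we call $\partial'$. The second component of $\Psi(b,\gamma,a)$ agrees with $\Phi(a)$ modulo the contractible ideal of paths vanishing at infinity. Hence $\iota_*\kappa(\xi)=\partial'\Phi_*\xi_A$. By Lemma \ref{KKacts}, (D1) and Lemma \ref{primary},
\[
\iota_*\lambda(W,\xi,f)=[W^\circ]_*\partial'\Phi_*\xi_A=[\partial W]_*\Phi_*\xi_A=\loc\ind_X\delta(W,\xi,f).
\]

The top row is exact by Theorem \ref{sixterm}, and $\ind_X$ and $\ind_B$ are bijective by Theorem \ref{indiso}. By the five lemma, so is $\lambda$.

For an inclusion $X\subseteq X'$ of $\Gamma$-finite complexes, choose $\Lambda\subseteq\Lambda'$ and $H\subseteq H'$. A frame for $X$ is then a frame for $X'$, so $\lambda$ commutes with the inclusion. Both rows are homotopy functors, so naturality for all maps follows by passing to mapping cylinders. The general case is the limit over $\Gamma$-finite subcomplexes.
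\end{proof}

It remains to identify the assembly map. The argument follows Land's treatment \cite{Land} of torsion-free groups and $C^*$-completions.

\begin{prop}\label{assembly}
Let $\mu$ be the Baum--Connes assembly map \cite{BCH} in case (a), and Lafforgue's assembly map \cite{Laf} in case (b). Then $\mu\circ\ind_X=\ind_B\circ\,\mu_\cL$.
\end{prop}

\begin{proof}
We may assume that $X$ is $\Gamma$-finite. In both cases, $\mu$ is the value at $D=\C$ of a transformation
\[
\mu:KK_*^\Gamma(C_0(X),D\otimes A)\to K_*B(D)
\]
which is natural in $D$. It therefore commutes with $[M]_*$.

The transformation is defined by descent, followed by compression with a cut-off idempotent. For a cycle $\cE$ with zero operator, the result is the class of the completion of $C_c(X)\cE$, a finitely generated projective module over $(D\otimes A)\rtimes_{alg}\Gamma$. For $\cE=\cE_x$ with $x=[p]$, the isometry $V_0$ in the proof of Lemma \ref{primary} identifies this module with the range of $\Phi(p)(0)$. Hence $\mu[\cE_x]=x\otimes_Af^*\cL$. Applying $[M]_*$ gives the result.
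\end{proof}

Theorem \ref{compare} and Proposition \ref{assembly} prove Theorem B. Taking $X=\underline{E}\Gamma$, we obtain the following.

\begin{cor}
Let $\Gamma$ be a countable group and $A$ a separable unital $\Gamma$-$C^*$-algebra. The Baum--Connes assembly map with coefficients in $A$ is bijective if and only if $\cS_*^{orb}(\underline{E}\Gamma,\Gamma;\cL)=0$ for $B=A\rtimes_r\Gamma$. The Bost assembly map with coefficients in $A$ is bijective if and only if this group vanishes for $B=\ell^1(\Gamma,A)$.
\end{cor}

\end{document}
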